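\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage{natbib}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{Matching to two sides with frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider markets in which agreements are complements within each of two sides and substitutes across the sides. Each agreement can be signed on any terms from a given set, which may reflect taxes, price controls, discrete salaries, or nonmonetary clauses. With additively separable utilities, a stable outcome exists in every network of bilateral or multilateral agreements, provided that the terms on one side are convex. No convexity is needed if agents must pick a side or pay a fixed cost to join both. Under the opposite pattern of complements and substitutes, such frictions are known to destroy stability. We also show that the preference condition is maximal and derive comparative statics for taxes and price controls.
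\end{abstract}

\section{Introduction}

The parties to an agreement can usually shift utility among themselves, but only within limits or at a loss. Consider the following cases.

$\bullet$ A platform sells memberships at a few price points and passes a share of each payment to an app store.

$\bullet$ An employer must respect a minimum wage, and the wage is taxed.

$\bullet$ A party recruits members with offices and policy commitments, which have no fixed exchange rate.

\cite{H25} introduced markets in which agents cooperate with two competing sides, and contracts are same-side complements and cross-side substitutes. We follow him in calling this pattern \textbf{full complementarity}. He proved that stable outcomes exist with nontransferable utilities (NTU) and with transferable utilities (TU), extending two theorems of \cite{RY20} on purely complementary contracts. The cases above fit neither model. Transfers in the TU model are unrestricted and lossless. The NTU condition leaves no room for bargaining, because two acceptable but mutually exclusive versions of an agreement are substitutes on the same side.

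There is reason to expect failure between these extremes. Under the opposite pattern, full substitutability, stable outcomes exist in every trading network with TU (\citealp{HKNOW13}). In networks with cycles, they can disappear when contracts are discrete (\citealp{HK12}) or transfers are subject to frictions (\citealp{FJJT19}). That literature therefore excludes cycles, as in \cite{O08}, or weakens the stability concept.

We show that full complementarity calls for neither concession. In our model, an agreement may have any number of participants. It comes with a set of feasible terms, and the payoffs from the terms are added to the participants' valuations. Theorem \ref{thm_main} states that \emph{a stable outcome exists in every network if valuations are fully complementary and the terms on one side are convex}. Fixed terms, free transfers, price floors and ceilings, proportional and progressive taxes, and lotteries are all convex. The terms on the other side are arbitrary. Full complementarity cannot be relaxed for even one agent (Proposition \ref{prop_max}). Each side has a stable outcome in which it is largest and its rival smallest, and these outcomes respond monotonically to frictions (Theorem \ref{thm_ext}).

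Theorem \ref{thm_pick} removes convexity altogether when each agent must pick a side or bears a fixed cost of dealing with both. It covers the two applications of \cite{H25}, pick-side matching and membership competition, with arbitrary terms.

The earlier proofs do not extend to our setting. The NTU proofs eliminate contracts monotonically, whereas better terms for one party are worse for another. The TU proofs pass through competitive equilibrium, which need not be stable under frictions. We instead assign each agreement on one side a \emph{strength}, the largest tax it can bear as part of a self-supporting set. Strengths vary continuously with the rival side's offers even when terms are discrete. We then apply a fixed-point argument to revisions of those offers.

Three ingredients come from earlier work. Reversing the roles of signing and not signing on one side is the device of \cite{SY06}, which \cite{H25} applied to complements. Our use of supermodularity follows \cite{T78}. Ranking agreements by strength adapts to imperfect transfers the decomposition behind the lexicographically optimal base of \cite{F80} and the egalitarian solution of \cite{DR89}.

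For substitutes, restricted transfers have long been understood. \cite{KC82} and \cite{HM05} allow discrete salaries and general terms, and \cite{FT07} allow bounded payments. For complements, \cite{RY25} go beyond quasilinear utility while keeping transfers balanced and unrestricted. Our model has frictions but no income effects, so neither model contains the other. Recent existence results with contract terms rest on different assumptions: \cite{H26} requires a regulator to join every agreement and studies setwise stability, and \cite{DE26} impose a weak form of substitutability.

Section \ref{Sec_P} describes the market. Section \ref{Sec_convex} gives the main theorem and its method, and Section \ref{Sec_tax} applies it to taxes and price controls. Section \ref{Sec_any} treats arbitrary terms, with applications in Section \ref{Sec_app}. The Appendix contains the proofs.

\section{Preliminaries}\label{Sec_P}

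Let $I$ be a finite set of agents and $\Omega$ a finite set of \textbf{primitive contracts}, or primitives. The set $\Omega$ is partitioned into a left side $\Omega^L$ and a right side $\Omega^R$. Each $w\in\Omega$ has a nonempty set of participants $\N(w)\subseteq I$. For $\Psi\subseteq\Omega$, we write $\Psi^L$ and $\Psi^R$ for its two sides, and $\Psi_i$ for its primitives that involve agent $i$. An agent is \textbf{central} if she has primitives on both sides. We place no restriction on who shares a primitive with whom.

Each primitive $w$ has a nonempty set of \textbf{terms} $T^w\subseteq\R^{\N(w)}$. Terms $t^w$ give participant $i$ the payoff $t^w_i$. Throughout, we assume that
\begin{equation}\label{reg}
\{t\in T^w\mid t_i\geq c\text{ for all }i\in\N(w)\}\text{ is compact for every }c\in\R .
\end{equation}
Terms are \textbf{efficient} if no other element of $T^w$ is weakly higher in every coordinate. By (\ref{reg}), any terms are weakly below some efficient terms. We abbreviate $\sum_{w\in\Psi}t^w_i$ to $t_i(\Psi)$.

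A \textbf{contract} is a pair $(w,t^w)$ with $t^w\in T^w$. An \textbf{outcome} is a set $Y$ of contracts with distinct primitives. We denote its set of primitives by $\tau(Y)$ and its set of participants by $\N(Y)$, and define $Y_i$, $Y^L$, and $Y^R$ as above. Agent $i$ has a \textbf{valuation} $v_i:2^{\Omega_i}\to\R$, and her utility from an outcome is
\[
u_i(Y)=v_i(\tau(Y_i))+\sum_{(w,t^w)\in Y_i}t^w_i .
\]
For a finite set of contracts $Y$, let $\mathrm{Ch}_i(Y)$ be the set of outcomes contained in $Y_i$ that maximize $u_i$.

\begin{definition}\label{def_stable}
An outcome $Y$ is \textbf{stable} if it satisfies the following conditions.
\begin{description}
\item[(i)] It is \textbf{individually rational}: $Y_i\in\mathrm{Ch}_i(Y)$ for every agent $i$.
\item[(ii)] It has no \textbf{block}, that is, no nonempty outcome $Z$ disjoint from $Y$ such that $Z_i\subseteq A$ for every $i\in\N(Z)$ and every $A\in\mathrm{Ch}_i(Y\cup Z)$.
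\end{description}
\end{definition}

This is the concept of \cite{HKNOW13}. Blocks may have any size and shape. With strict preferences, it is the NTU concept of \cite{H25}.\footnote{His TU concept treats ties differently: each participant must gain strictly, but $Z_i$ need only lie in \emph{some} optimal choice. That concept can be empty when transfers are restricted. Let all terms be zero. One agent values the left pair $\{x,x'\}$ at $1$, either contract alone at $-1$, and $\emptyset$ at $0$. A second agent values the right pair $\{y,y'\}$ in the same way. A third takes part in all four, gains $1$ from each, and loses $2$ if she signs both $x$ and $y$. The individually rational outcomes are $\emptyset$ and the two pairs. Under that concept, each pair blocks $\emptyset$ and the other pair.}

\section{Model with convex terms on one side}\label{Sec_convex}

\subsection{Setting and existence}

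\begin{definition}
A valuation $v_i$ is \textbf{fully complementary} if the function
\[
\tilde v_i(F)\equiv v_i\bigl(F^L\cup(\Omega_i^R\setminus F^R)\bigr)
\]
is supermodular: $\tilde v_i(F)+\tilde v_i(H)\leq\tilde v_i(F\cup H)+\tilde v_i(F\cap H)$ for all $F,H\subseteq\Omega_i$.
\end{definition}

Equivalently, signing a primitive weakly raises the marginal value of the others on its side and weakly lowers that of those on the opposite side. \cite{H25} shows that his TU condition, same-side gross complements and cross-side gross substitutes, implies this property.

\begin{definition}
The terms of $w$ are \textbf{convex} if the set $K^w\equiv T^w-\R_+^{\N(w)}$ is convex.
\end{definition}

The set $K^w$ consists of the payoff vectors that some feasible terms meet or exceed.

\begin{theorem}\label{thm_main}
Suppose all valuations are fully complementary. If the terms of all primitives on one of the two sides are convex, a stable outcome exists.
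\end{theorem}

When every $T^w$ is a single point, we obtain the NTU theorem of \cite{H25} for preferences represented by such valuations. When $T^w=\{t\mid\sum_it_i=0\}$, we obtain his TU theorem, up to the treatment of ties. The preference condition is maximal in the following sense.

\begin{proposition}\label{prop_max}
Suppose $v_i$ is not fully complementary. Then there is a market without a stable outcome in which every $T^w$ is a single point and the only other agent has a fully complementary valuation.
\end{proposition}

\subsection{Method}\label{Sec_method}

We first show why competitive equilibrium cannot serve as an intermediate step.

\begin{example}
Two agents share two left primitives $x$ and $x'$. Each values the pair at $1$, a single primitive at $-10$, and $\emptyset$ at $0$. Either agent can pay the other, and half of every payment is lost. At the terms $(-4,2)$ for $x$ and $(2,-4)$ for $x'$, both agents demand nothing, so the empty outcome is a competitive equilibrium. It is blocked by signing both primitives with no payments.
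\end{example}

Our basic tool concerns a \textbf{one-sided market}. This is a finite set $W$ of items, each with participants and with terms satisfying (\ref{reg}), together with a supermodular function $f_i:2^{W_i}\to\R$ for each agent.

\begin{definition}
Let $\theta\in\R$. A set $S\subseteq W$ is \textbf{$\theta$-viable at} terms $t$ if, for every agent $i$, the set $S_i$ maximizes
\[
f_i(F)+t_i(F)-\theta|F|\qquad\text{over }F\subseteq S_i .
\]
It is \textbf{$\theta$-viable} if this holds at some feasible terms. The \textbf{strength} $\sigma_w$ of an item $w$ is the largest $\theta$ for which $w$ belongs to a $\theta$-viable set.
\end{definition}

\begin{lemma}\label{lma_strength}
In a one-sided market,
\begin{description}
\item[(i)] strengths are well defined and depend continuously on $(f_i)_{i\in I}$;
\item[(ii)] there is a single profile of feasible terms at which $\{w\mid\sigma_w\geq\theta\}$ is $\theta$-viable for every $\theta$.
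\end{description}
\end{lemma}

Let the right side be the convex one. We summarize it by \textbf{offers} $s=(s^y_i)$, one for each $y\in\Omega^R$ and $i\in\N(y)$. Let $\mu$ bound all marginal values $|v_i(\Psi\cup\{w\})-v_i(\Psi)|$. Choose $c\geq\mu+1$ so large that each set
\[
P^y\equiv\{s^y\in K^y\mid s^y_i\geq-c\text{ for all }i\in\N(y)\}
\]
is nonempty. Then $P\equiv\prod_{y\in\Omega^R}P^y$ is convex, and it is compact by (\ref{reg}).

For $s\in P$, define a one-sided market $M(s)$ as follows. Its set of items $W$ consists of the left primitives and one \textbf{waiver} $(i,y)$ for each $y\in\Omega^R$ and $i\in\N(y)$. Taking the waiver $(i,y)$ means that $i$ does without $y$. Its only participant is $i$, and its only term is $0$. For $F\subseteq W_i$, let $B$ be the set of right primitives of $i$ that $F$ does not waive, and put
\[
f_i^s(F)\equiv v_i\bigl((F\cap\Omega^L)\cup B\bigr)+s_i(B).
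\]
This function is supermodular by full complementarity. Write $\sigma_{i,y}(s)$ for the strength of the waiver $(i,y)$, and let $m_y(s)\equiv\max_{i\in\N(y)}\sigma_{i,y}(s)$. A strong waiver indicates that the left side can easily draw $i$ away from $y$.

Given $\delta>0$, we consider two ways of revising the offers $s$.

\medskip
\textbf{A $\delta$-cut} lowers one offer $s^y_i$ by $1$. It is allowed if $\sigma_{i,y}(s)\leq0$ and $\sigma_{i,y}(s)\leq m_y(s)-\delta$.

\medskip
\textbf{A $\delta$-bid} takes a nonempty $B\subseteq\Omega^R$ and replaces $s^y$ by some $z^y\in P^y$ for each $y\in B$. It is allowed if
\begin{equation}\label{bid}
z_i(Q)-s_i(Q)\geq\delta
\end{equation}
for every agent $i$ and every nonempty set of the form $Q=\{y\in B_i\mid\sigma_{i,y}(s)\geq\theta\}$ with $\theta\in\R$.
\medskip

Cuts resolve disagreements among the participants of a right primitive. Bids capture blocks, including those in which an agent accepts worse terms on one contract in return for better terms on another.

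\begin{lemma}\label{lma_rest}
For every $\delta>0$, some $s\in P$ allows neither a $\delta$-cut nor a $\delta$-bid.
\end{lemma}

If the lemma failed, Kakutani's theorem would give offers at which several revisions cancel out. They cannot cancel on the revised primitives with the strongest waivers. This is the only step that uses convexity. To prove Theorem \ref{thm_main}, we let $\delta$ tend to zero and select the items of nonnegative strength.

\subsection{Extremal stable outcomes}

Say that $Y'$ is \textbf{to the left of} $Y$ if $\tau(Y)^L\subseteq\tau(Y')^L$ and $\tau(Y')^R\subseteq\tau(Y)^R$.

\begin{theorem}\label{thm_ext}
Under the assumptions of Theorem \ref{thm_main}, the following hold.
\begin{description}
\item[(i)] There is a \textbf{leftmost} stable outcome, which is to the left of every stable outcome. Likewise, there is a rightmost one.
\item[(ii)] Suppose $K^w$ weakly expands for each left primitive and weakly shrinks for each right primitive, and the assumptions still hold. Then the new leftmost and rightmost stable outcomes are to the left of the respective old ones.
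\end{description}
\end{theorem}

\section{Application: Taxes and price controls}\label{Sec_tax}

Suppose two rival production systems draw on a common pool of suppliers. Each system has increasing returns and may contain many firms, with any pattern of subcontracting among them. In a bilateral agreement, the buyer pays a price $p\in[\underline p,\overline p]$ and the seller receives $p-g(p)$, where $g$ is a continuous tax or commission schedule. The terms are
\[
T^w=\{(-p,\,p-g(p))\mid\underline p\leq p\leq\overline p\},
\]
and they are convex if $g$ is convex.

Theorem \ref{thm_main} gives a stable outcome whenever one system faces convex schedules. The other system may use salary scales, regressive fees, or payments in kind. If neither system has convex terms, it suffices to let one of them randomize over terms, since lotteries replace $T^w$ by its convex hull.

A higher tax, a higher minimum price, and a lower price cap all shrink $K^w$. Suppose such measures are imposed on agreements of one system, and one system's terms remain convex. By Theorem \ref{thm_ext}, in both extremal stable outcomes the affected system gains no agreement and its rival loses none.

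\section{Model with arbitrary terms}\label{Sec_any}

We now drop convexity on both sides. In exchange, we restrict how the sides interact in an agent's valuation. In this section, $v_i(\emptyset)=0$ and a valuation may equal $-\infty$ on sets that meet both sides.

\begin{definition}
Agent $i$ has a \textbf{multi-homing cost} $c_i\in[0,\infty]$ if $v_i$ is finite and supermodular on the subsets of each side, and
\[
v_i(A\cup B)=v_i(A)+v_i(B)-c_i
\]
for all nonempty $A\subseteq\Omega_i^L$ and $B\subseteq\Omega_i^R$.
\end{definition}

An agent with $c_i=\infty$ has to pick one side. A fully complementary valuation has this form whenever the agent is not central or has only one primitive on each side.

\begin{theorem}\label{thm_pick}
If every agent has a multi-homing cost, a stable outcome exists for arbitrary sets of terms.
\end{theorem}

Here the competition for an agent can be summarized by a single reservation utility. We compute strengths on both sides as functions of the reservation utilities and balance them with Brouwer's theorem.

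We have not settled whether stable outcomes always exist when valuations are merely fully complementary and both sides have nonconvex terms. Our results also do not cover income effects, or ordinal preferences that lack the additive representation of Section \ref{Sec_P}.

\section{Application: Pick-side matching and membership competition}\label{Sec_app}

In pick-side matching, two organizations with supermodular valuations recruit from a common pool, and each recruit joins at most one. Theorem \ref{thm_pick} allows each organization to offer each recruit any finite list of positions, duties, and rewards. Each side may also be an alliance of several organizations with agreements among themselves.

In membership competition, each consumer has one primitive with each of two platforms, and $c_i$ measures how much the two services overlap. Theorem \ref{thm_pick} gives a stable outcome when both platforms have increasing returns, whatever their price points, commissions, and promotional clauses. Consumers may subscribe to both platforms.

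\section{Appendix}

We repeatedly use the following form of supermodularity:
\begin{equation}\label{sup}
U(F\cup H)-U(F)\geq U(H)-U(F\cap H).
\end{equation}
In particular, if $H$ maximizes $U$ among its own subsets, then adding $H$ to any set does not lower $U$.

We also use one observation about blocks. Suppose all terms in $Y$ are efficient and $Z$ blocks $Y$. Then $\tau(Z)\cap\tau(Y)=\emptyset$. Indeed, a new version of a signed primitive belongs to all of an agent's optimal choices only if it pays her strictly more, and this cannot hold for all participants.

\subsection{Proofs for Section \ref{Sec_convex}}

\begin{proof}[Proof of Lemma \ref{lma_strength}]
(i) Let $\nu$ bound the absolute marginal values of the functions $f_i$. At any fixed terms, $W$ is $\theta$-viable for all sufficiently low $\theta$. If $w$ belongs to a set that is $\theta$-viable at $t$, then no participant gains by dropping $w$ alone, so
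\begin{equation}\label{low}
t^w_i\geq\theta-\nu\qquad\text{for all }i\in\N(w).
\end{equation}
By (\ref{reg}), this is impossible for large $\theta$. When $\theta$ is bounded below, it confines $t^w$ to a compact subset of $T^w$. Viability is defined by weak inequalities and there are finitely many sets, so the largest $\theta$ is attained.

If each value of each $f_i$ changes by at most $\varepsilon$, a $\theta$-viable set remains $(\theta-2\varepsilon)$-viable. This gives continuity.

(ii) Let $S$ and $S'$ be $\theta$-viable at $t$ and $t'$, respectively. We claim that $S\cup S'$ is $\theta$-viable at the terms $t''$ that equal $t$ on $S$ and $t'$ on $S'\setminus S$. Put $U(F)=f_i(F)+t''_i(F)-\theta|F|$ and take $F\subseteq S_i\cup S'_i$. By (\ref{sup}), the set $H=F\cup S_i$ satisfies $U(H)\geq U(F)$. The terms $t''$ and $t'$ agree on $S'_i\setminus H$, so
\[
U(S_i\cup S_i')-U(H)\geq f_i(S_i')-f_i(S'_i\cap H)+t'_i(S'_i\setminus H)-\theta|S'_i\setminus H|\geq0 .
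\]
This proves the claim.

A set that is $\theta$-viable at $t$ stays so for lower $\theta$. Hence $S(\theta)\equiv\{w\mid\sigma_w\geq\theta\}$ is the union of all $\theta$-viable sets, and is itself $\theta$-viable.

Let $\theta_1>\dots>\theta_k$ be the distinct strengths. Start with terms at which $S(\theta_1)$ is $\theta_1$-viable. By the claim, terms at which $S(\theta_{j})$ is $\theta_{j}$-viable can be extended, without changing them, to terms at which $S(\theta_{j+1})$ is $\theta_{j+1}$-viable. The last extension is the required profile.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_rest}]
Let $\Gamma(s)$ be the set of offer profiles reached from $s$ by one $\delta$-cut or one $\delta$-bid.

We first check that $\Gamma(s)\subseteq P$. This is immediate for bids. For cuts, the waiver $(i,y)$ on its own is $(-s^y_i-\mu)$-viable. Hence $\sigma_{i,y}(s)\leq0$ implies $s_i^y\geq-\mu$, and the lowered offer is at least $-c$.

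Next, $\Gamma$ has a closed graph. The conditions for a cut are closed by Lemma \ref{lma_strength}(i). For bids, let $s^n\to s$, and let $(B,z^n)$ be a $\delta$-bid at $s^n$ with $z^n\to z$. We may take $B$ fixed by passing to a subsequence. For any $i$ and $\theta$, and for sufficiently small $\eta>0$,
\[
\{y\in B_i\mid\sigma_{i,y}(s)\geq\theta\}=\{y\in B_i\mid\sigma_{i,y}(s^n)\geq\theta-\eta\}
\]
for all large $n$. So (\ref{bid}) passes to the limit.

Suppose $\Gamma(s)$ is nonempty for every $s\in P$. By Carath\'eodory's theorem and compactness of $P$, the correspondence $s\mapsto\mathrm{conv}\,\Gamma(s)$ also has a closed graph. Kakutani's theorem then gives $s\in P$ and finitely many revisions of $s$ whose results, averaged with positive weights, equal $s$.

Call $y$ \emph{active} if one of these revisions is a cut on $y$ or a bid with $y\in B$. Choose an active $y^*$ with the largest value of $m_y(s)$, and denote this value by $\theta^*$.

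If $y^*$ belongs to none of the bids, then its offers are only cut. So $\sum_is_i^{y^*}$ falls on average, a contradiction.

Otherwise, choose $i$ with $\sigma_{i,y^*}(s)=\theta^*$, and let $Q^*=\{y\in\Omega_i^R\mid\sigma_{i,y}(s)\geq\theta^*\}$. No cut lowers $s_i(Q^*)$, because a cut of $s_i^y$ with $y\in Q^*$ would make $y$ active with $m_y(s)\geq\theta^*+\delta$. By (\ref{bid}), no bid lowers $s_i(Q^*)$, and a bid containing $y^*$ raises it. So $s_i(Q^*)$ rises on average, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Exchanging the sides preserves full complementarity, so we may assume that the right side is convex.

\medskip\noindent\emph{Step 1: the outcome.}
For each $n$, take $s^n$ from Lemma \ref{lma_rest} with $\delta=1/n$. Let $\sigma^n$ be the strengths in $M(s^n)$, and let $t^n$ be terms given by Lemma \ref{lma_strength}(ii). Along a subsequence, $s^n\to s\in P$. Then $\sigma^n$ converges to the vector $\sigma$ of strengths in $M(s)$. Define
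\[
S\equiv\{w\in W\mid\sigma_w\geq0\},\qquad\varepsilon_n\equiv\max_{w\in W}|\sigma^n_w-\sigma_w| .
\]
For large $n$, we have $S=\{w\mid\sigma^n_w\geq-\varepsilon_n\}$. So $S$ is $(-\varepsilon_n)$-viable at $t^n$ in $M(s^n)$. By (\ref{low}) and (\ref{reg}), we may assume that $t^n$ converges on $S$ to feasible terms $t$. It follows that
\begin{equation}\label{greatest}
\text{in $M(s)$, the set $S$ is $0$-viable at $t$ and contains every $0$-viable set.}
\end{equation}

Suppose $\sigma_{i,y}(s)<0$. No cut is allowed at $s^n$, so $\sigma_{i,y}(s^n)>m_y(s^n)-1/n$ for large $n$. Hence $m_y(s)<0$. Therefore $S$ contains either all waivers of a right primitive or none.

Let $Y$ consist of
\begin{itemize}
\item each left primitive $x\in S$, on efficient terms $\hat t^x\geq t^x$;
\item each right primitive $y$ whose waivers are outside $S$, on efficient terms $\hat s^y\geq s^y$.
\end{itemize}

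\noindent\emph{Step 2: optimal choices.}
Let $Z$ be a possibly empty outcome with $\tau(Z)\cap\tau(Y)=\emptyset$, and denote its terms by $z$. Fix an agent $i$. Let $V_i$ be the set of her waivers, and let $L_i$ be the set of her left primitives in $Z$. Let $R_i\subseteq S_i$ be the set of her waivers of the right primitives in $Z$.

The subsets of $Y_i\cup Z_i$ correspond to the sets $F$ with
\[
(S_i\cap V_i)\setminus R_i\subseteq F\subseteq S_i\cup L_i\cup V_i .
\]
Call these sets \emph{options}. For every $F\subseteq S_i\cup L_i\cup V_i$, put
\[
U_i(F)\equiv f_i^s(F)+t_i(F\cap S\cap\Omega^L)+z_i(F\cap L_i).
\]
This function is supermodular. Her actual utility from an option $F$ is
\begin{equation}\label{actual}
G_i(F)=U_i(F)+\sum_{x\in F\cap S\cap\Omega^L}(\hat t_i^x-t_i^x)
+\sum_{(i,y)\in V_i\setminus(S\cup F)}(\hat s_i^y-s_i^y)
+\sum_{(i,y)\in R_i\setminus F}(z_i^y-s_i^y).
\end{equation}

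\emph{Claim. For every optimal option $F$, some maximizer $F_i^*$ of $U_i$ contains $S_i\cup F$.}

By (\ref{greatest}) and (\ref{sup}), some maximizer $H$ of $U_i$ contains $S_i$. The set $F\cap H$ is an option, and $F\setminus H$ is disjoint from $S_i$. Passing from $F\cap H$ to $F$ thus leaves the first and third sums in (\ref{actual}) unchanged and weakly lowers the second. Hence
\[
U_i(H\cup F)-U_i(H)\geq U_i(F)-U_i(F\cap H)\geq G_i(F)-G_i(F\cap H)\geq0 ,
\]
and $F_i^*=H\cup F$ proves the claim.

If $L_i=\emptyset$, then $F_i^*\setminus S_i$ consists of waivers, which involve no other agent. So $S\cup F^*_i$ is $0$-viable, and (\ref{greatest}) shows that
\begin{equation}\label{inside}
\text{if $L_i=\emptyset$, every optimal option is contained in $S_i$.}
\end{equation}

\noindent\emph{Step 3: individual rationality.}
Take $Z=\emptyset$ and an optimal option $F$. By (\ref{inside}), $F\subseteq S_i$. Then (\ref{actual}) and (\ref{greatest}) give $G_i(S_i)-G_i(F)\geq U_i(S_i)-U_i(F)\geq0$. The option $S_i$ represents $Y_i$, so $Y$ is individually rational.

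\medskip\noindent\emph{Step 4: no block contains a left contract.}
Let $Z$ block $Y$. The terms in $Y$ are efficient, so Step 2 applies to $Z$. Suppose $Z^L\neq\emptyset$. For each $i\in\N(Z^L)$, every optimal option contains $L_i$, so $F_i^*\supseteq S_i\cup L_i$.

Let $S'$ be the union of $S$ and these sets $F_i^*$. Then $S'_i=F_i^*$ for $i\in\N(Z^L)$, and $S_i'=S_i$ for all other agents. So $S'$ is $0$-viable in $M(s)$ at the terms $t$ and $z$. It strictly contains $S$, which contradicts (\ref{greatest}).

\medskip\noindent\emph{Step 5: no block consists of right contracts.}
Suppose $Z=Z^R$ blocks $Y$. We show that $(\tau(Z),z)$ is a $(1/n)$-bid at $s^n$ for large $n$, which contradicts the choice of $s^n$. No participant gains by dropping a contract of $Z$ from an optimal choice. So $z_i^y\geq-\mu$, and $z^y\in P^y$.

Fix $i\in\N(Z)$ and an optimal option $F$. By (\ref{inside}), $F\subseteq S_i$. Every optimal option is disjoint from $R_i$. Hence there is $\gamma>0$ such that $G_i(F)\geq G_i(F')+\gamma$ for every option $F'$ that meets $R_i$.

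Consider a nonempty set $Q=\{y\in\tau(Z_i)\mid\sigma_{i,y}(s^n)\geq\theta\}$. Since $R_i\subseteq S$, we may take $\theta\geq-\varepsilon_n$ without changing $Q$. Let $H=\{w\in W_i\mid\sigma_w^n\geq\theta\}$. Then $H\subseteq S_i$, and $H\cap R_i$ consists of the waivers of $Q$. The set $F\cup H$ is therefore an option that meets $R_i$. By (\ref{actual}) and (\ref{sup}),
\begin{align*}
\gamma&\leq G_i(F)-G_i(F\cup H)\\
&\leq z_i(Q)-s_i(Q)-\bigl[U_i(F\cup H)-U_i(F)\bigr]\\
&\leq z_i(Q)-s_i(Q)-\bigl[U_i(H)-U_i(F\cap H)\bigr].
\end{align*}
The set $\{w\mid\sigma^n_w\geq\theta\}$ is $\theta$-viable at $t^n$ in $M(s^n)$. So the last bracket is at least $-\varepsilon_n|W|$ when it is evaluated at $(s^n,t^n)$ in place of $(s,t)$. This replacement changes the bracket by an amount that tends to zero, uniformly over the finitely many sets involved.

Thus, for all large $n$ and all such $Q$, we have $z_i(Q)-s^n_i(Q)\geq\gamma/2\geq1/n$. There are finitely many agents, so (\ref{bid}) holds for all of them when $n$ is large.
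\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_max}]
Since $\tilde v_i$ is not supermodular, there are distinct primitives $a,b$ and a set $C\subseteq\Omega_i\setminus\{a,b\}$ such that
\[
\Delta\equiv v_i(C\cup\{a,b\})+v_i(C)-v_i(C\cup\{a\})-v_i(C\cup\{b\})
\]
is negative with $a,b$ on the same side, or positive with $a,b$ on opposite sides.

Let every primitive be shared by $i$ and a new agent $j$. Let $v_j$ equal $-\Delta$ on the sets that contain both $a$ and $b$, and $0$ on all others. This valuation is fully complementary.

On each primitive other than $a$ and $b$, pay $j$ the amount $1$. Pay $i$ more than $\mu$ if the primitive is in $C$, and less than $-\mu$ otherwise. Among these primitives, a stable outcome must contain exactly those in $C$.

Given $C$, the interaction between $a$ and $b$ is $-|\Delta|$ for one agent and $|\Delta|$ for the other. Choose the terms of $a$ and $b$ so that the net gains from adding them to $C$ are as follows, in units of $|\Delta|$.
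\[
\begin{array}{l|ccc}
&\{a\}&\{b\}&\{a,b\}\\\hline
\text{agent with negative interaction}&2/3&1/3&0\\
\text{agent with positive interaction}&-1/2&1&3/2
\end{array}
\]
Then $b$ blocks $C$, and $a$ blocks $C\cup\{b\}$. Neither $C\cup\{a\}$ nor $C\cup\{a,b\}$ is individually rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
We use the following fact (\citealp{T78}). A supermodular function has a greatest maximizer on any interval $\{F\mid F_0\subseteq F\subseteq F_1\}$. This maximizer weakly grows when $F_0$ or $F_1$ grows, or when a nonnegative additive function is added to the objective.

The \emph{state} of an outcome $Y$ is the set $\tau(Y)^L\cup(\Omega^R\setminus\tau(Y))$. Given terms $p$, agent $i$'s utility from the bundle with state $F$ is $\tilde v_i(F)+p_i(F^L)-p_i(F^R)$, up to a constant.

Let $C\subseteq S\subseteq\Omega$, and let $t$ be terms for $S^L$. For an outcome $Z$ with terms $z$ and $\tau(Z)\subseteq S^R\setminus C$, let $D_i(C,S,Z)$ be the greatest maximizer of
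\[
\tilde v_i(F)+t_i(F^L)-z_i(F\cap\tau(Z))\qquad\text{subject to}\qquad C_i\cup(S_i^R\setminus\tau(Z))\subseteq F\subseteq S_i .
\]
Call $(S,t)$ \emph{left-secure above $C$} if two conditions hold:
\begin{itemize}
\item $D_i(C,S,\emptyset)=S_i$ for all $i$;
\item for every such nonempty $Z$, some $D_i(C,S,Z)$ meets $\tau(Z)$.
\end{itemize}
We omit ``above $C$'' when $C=\emptyset$. Right-security is defined by exchanging the sides. Both properties survive an increase in the terms of signed contracts.

\medskip\noindent\emph{(a) A stable outcome is secure on both sides, and the converse holds if its terms are efficient.}

Let $S$ be the state of the outcome. Individual rationality implies the first security condition on each side. Conversely, those two conditions say that an agent's utility $U$ satisfies $U(F\cap S_i)\leq U(S_i)$ and $U(F\cup S_i)\leq U(S_i)$ for the state $F$ of any of her sub-bundles. Supermodularity then gives $U(F)\leq U(S_i)$.

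Now assume individual rationality, and let $Z$ consist of right contracts on unsigned primitives. Let $G$ be the greatest optimal state for $i$ when $Z$ is also available. The state $G\cup S_i$ represents a sub-bundle of her current contracts. So $U(G\cup S_i)\leq U(S_i)$, and supermodularity shows that $G\cap S_i$ is also optimal. Thus $D_i(\emptyset,S,Z)=G\cap S_i$. Consequently, $Z$ blocks if and only if it violates left-security. The same holds for left contracts and right-security.

Finally, suppose the terms are efficient and a block $Z$ has $Z^R\neq\emptyset$. Withdrawing $Z^L$ can only shrink each agent's greatest optimal state. So $Z^R$ is a block as well, and it suffices to exclude one-sided blocks.

\medskip\noindent\emph{(b) If $(S,t)$ is left-secure, then $S\cup C$ is left-secure above $C$ at any extension of $t$.}

Both ends of each interval grow, so $D_i(C,S\cup C,Z)\supseteq C_i\cup D_i(\emptyset,S,Z)$.

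\medskip\noindent\emph{(c) If $(C,t)$ is left-secure and $(S,t')$ is left-secure above $C$, then $S$ is left-secure at the terms $t$ on $C^L$ and $t'$ on $S^L\setminus C$.}

Given $Z$, let $Z'$ be its part with primitives in $C$. Then $D_i(\emptyset,S,Z)\supseteq D_i(\emptyset,C,Z')$. If $Z'\neq\emptyset$, the latter set meets $\tau(Z')$ for some $i$. If $Z'=\emptyset$, it equals $C_i$ for all $i$. In that case $D_i(\emptyset,S,Z)=D_i(C,S,Z)$, and security above $C$ applies.

\medskip
The empty state is left-secure. By (b) and (c), there is a greatest state $S^*$ that is left-secure at some terms. By (a), it contains the state of every stable outcome.

Consider the market with primitives $\Omega\setminus S^*$ and transformed valuations $F\mapsto\tilde v_i(S^*_i\cup F)$. Theorem \ref{thm_main} gives it a stable outcome, say with state $S'$. By (a), $S^*\cup S'$ is left-secure above $S^*$. So (c) forces $S'=\emptyset$. Right-security of this outcome in the smaller market is exactly right-security of $S^*$ in the original market.

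Combine its terms with the left-secure terms for $S^*$, and raise all of them to efficient terms. By (a), we obtain a stable outcome with state $S^*$. It is leftmost, and symmetry gives a rightmost one. This proves (i).

For (ii), any old left terms are weakly below some new left terms, and any new right terms are weakly below some old right terms. Hence every state that was left-secure remains so, and $S^*$ weakly grows. Symmetrically, every state that is right-secure after the change was right-secure before it. So the rightmost stable outcome also moves to the left.
\end{proof}

\subsection{Proof for Section \ref{Sec_any}}

\begin{proof}[Proof of Theorem \ref{thm_pick}]
Let $r_i\geq0$ be a reservation utility for each central agent, and put $r_i=0$ for all other agents. On each side, form the one-sided market with
\[
f_i(F)=v_i(F)-r_i\mathbf 1[F\neq\emptyset].
\]
These functions are supermodular. For a central agent $i$, let $h_i^L(r)$ and $h_i^R(r)$ be the largest strengths of her left and right primitives. Both are continuous in $r$ by Lemma \ref{lma_strength}.

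Subtracting the reservation utility never raises a marginal value. So the terms at which a set is $0$-viable satisfy a lower bound that does not depend on $r$. By (\ref{reg}), they also satisfy such an upper bound. Hence there is $R$ such that $r_i=R$ implies $h_i^L(r)<0$ and $h_i^R(r)<0$. Put $\bar r_i=c_i$ if $c_i<\infty$, and $\bar r_i=R$ otherwise.

Apply Brouwer's theorem to the map that sends each $r_i$ to the point of $[0,\bar r_i]$ nearest to $r_i+h_i^L(r)+h_i^R(r)$. At a fixed point,
\begin{equation}\label{comp}
h_i^L+h_i^R>0\ \Rightarrow\ r_i=c_i<\infty,\qquad\qquad h_i^L+h_i^R<0\ \Rightarrow\ r_i=0 .
\end{equation}
Let $A$ be the set of left primitives with nonnegative strength, and let $B$ be the set of right primitives with positive strength. Then $A$ is the greatest $0$-viable set on the left. The set $B$ is $\theta$-viable for some $\theta>0$, and it contains every set on the right that is viable at a positive level.

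Raising terms preserves viability, so we can choose efficient terms that support both sets. Let $Y$ be the resulting outcome. By (\ref{comp}), an agent who signs on both sides has $r_i=c_i$, and an agent who signs on neither has $r_i=0$.

Write $U_i$ for agent $i$'s utility from a one-sided bundle, and define $\hat U_i(F)\equiv U_i(F)-r_i\mathbf 1[F\neq\emptyset]$. For any sub-bundle $F\cup H$ of $Y_i$, with $F$ on the left and $H$ on the right, her utility is at most
\[
\hat U_i(F)+\hat U_i(H)+r_i ,
\]
because $0\leq r_i\leq c_i$. Equality holds at $(A_i,B_i)$, which maximizes this expression by viability. Hence $Y$ is individually rational. Viability also gives
\begin{equation}\label{res}
\max\{U_i(A_i),U_i(B_i)\}\geq r_i .
\end{equation}

Suppose $Z$ blocks $Y$. Its primitives are unsigned in $Y$. Take $i\in\N(Z^L)$, and let $F\cup H$ be an optimal choice, with $F$ on the left and $H$ on the right. Every optimal choice contains $Z^L_i$.

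If $H\neq\emptyset$, comparing this choice with $H$ alone gives $U_i(F)>c_i\geq r_i$. If $H=\emptyset$, comparing it with $A_i$ and with $B_i$ gives $U_i(F)>r_i$ by (\ref{res}). So every maximizer of $\hat U_i$ over her available left contracts is nonempty. Such a maximizer can replace $F$ in the optimal choice, and it therefore contains $Z_i^L$. The same argument applies on the right.

Suppose $Z^L\neq\emptyset$. For each $i\in\N(Z^L)$, inequality (\ref{sup}) shows that some maximizer also contains $A_i$. Then $A\cup\tau(Z^L)$ is $0$-viable, which contradicts the definition of $A$.

Suppose $Z^R\neq\emptyset$. Since $B$ is viable at a positive level, (\ref{sup}) shows that every maximizer on the right contains $B_i$. So $B_i\cup\tau(Z_i^R)$ is the unique maximizer for each $i\in\N(Z^R)$. Then $B\cup\tau(Z^R)$ is $\theta$-viable for sufficiently small $\theta>0$, which contradicts the definition of $B$. Hence $Y$ is stable.
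\end{proof}

\end{document}
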